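\documentclass[letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\renewcommand{\proofname}{\normalfont\bfseries Proof}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{A short proof of the error bound for partially quantized SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The partial functional quantization of a Gaussian martingale $X$ replaces a vector $Y$ of finitely many Karhunen-Lo\`eve coordinates by a quantizer $\widehat Y$. Corlay bounded the resulting $L^p$ error on the solution of an SDE driven by $X$ by $\|Y-\widehat Y\|_{p+\varepsilon}$ times an unbounded factor involving the Lambert function.

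We give a short proof of this theorem, based on one application of It\^o's formula to a logarithm. It shows that the error is at most $U|Y-\widehat Y|$ along each path, where all the moments of $U$ are bounded independently of the quantizer. The Lambert factor therefore disappears, and the quantizer need not be stationary.
\end{abstract}

\section*{Introduction}

Let $Y$ be a random vector on a probability space $(\Omega,\mathcal A,\PP)$. By a \emph{quantizer} of $Y$ we mean a Borel function $\widehat Y$ of $Y$ with finitely many values, such as the nearest neighbor projection of $Y$ on a finite codebook \cite{GL}. It is \emph{stationary} if $\E[Y|\widehat Y]=\widehat Y$. A Gaussian process $X$ on $[0,T]$ is usually quantized by quantizing its first Karhunen-Lo\`eve (K-L) coordinates and discarding the others \cite{LP}. When the result is used to drive a stochastic differential equation, the limit is a Stratonovich equation \cite{PS}.

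In \cite{Corlay}, Corlay proposed to quantize a fixed finite vector $Y$ of K-L coordinates and to keep the others. The process $\widetilde X$ so obtained can drive an It\^o equation. Let $S$ and $\widetilde S$ solve the same Lipschitz equation, with bounded diffusion coefficient, driven by $X$ and $\widetilde X$ respectively. The main theorem of that article \cite[Theorem 3.8]{Corlay} states that, for a continuous Gaussian martingale $X$, a stationary quantizer, $t<T$ and $p,\varepsilon>0$,
\begin{equation}\label{eq:corlay}
\Big\|\sup_{u\le t}|S_u-\widetilde S_u|\Big\|_p\le C\exp\Big(A\sqrt{-\mathcal W_{-1}(-\eta^{2q}/B)}\Big)\,\eta,
\qquad \eta:=\|Y-\widehat Y\|_{p+\varepsilon}.
\end{equation}
Here $A,B,C$ are positive constants, $q$ is the conjugate exponent of $p$, and $\mathcal W_{-1}$ is the lower real branch of the Lambert function.

The proof in \cite{Corlay}, which is the only one we know of, enlarges the filtration by $Y$ through a change of measure. This gives $X$ an unbounded drift. On each Voronoi cell, the drift is truncated, and the Burkholder-Davis-Gundy inequality is combined with a Gronwall lemma containing a square-root term. The cells are then reassembled using stationarity, and the truncation level is tuned by means of $\mathcal W_{-1}$.

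In this article, we prove that the left-hand side of \eqref{eq:corlay} is at most $C\eta$, for every quantizer. We observe that $|Y-\widehat Y|$ is known at time $0$ in the enlarged filtration, so that It\^o's formula applies to
\[
\log\Big(1+\frac{|S_u-\widetilde S_u|^2}{|Y-\widehat Y|^2}\Big).
\]
All the integrands in the resulting expression are bounded. What remains is to show that the integral of a bounded process against $X$ has exponential moments, which is easy because the drift is Gaussian. The argument needs no change of measure, conditioning on cells, truncation, Burkholder-Davis-Gundy inequality or Gronwall lemma.

Both ingredients have a history. The decomposition of $X$ in the enlarged filtration is known: see Chaleyat-Maurel and Jeulin \cite{CMJ} and Alili \cite{Alili} for Brownian motion, and \cite{Corlay,SY} for Gaussian martingales. We reprove it by the regression argument that is classical for the Brownian bridge. The logarithmic functional is borrowed from the work of Crippa and De Lellis \cite{CDL} on flows of Sobolev vector fields, which was carried over to SDEs in \cite{Zhang,FLT}; see also \cite{Luo}. Stochastic Gronwall inequalities \cite{Scheutzow,HHM} are a related way of handling random Lipschitz constants. The final use of H\"older's inequality, which costs the $\varepsilon$, is already in \cite{Corlay}. Our contribution is to apply the logarithm in the enlarged filtration, at the random scale $|Y-\widehat Y|$.

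Section \ref{sec:setting} fixes the notation and Section \ref{sec:bridges} contains two lemmas on the enlarged filtration. The error bound and the convergence results are proved in Section \ref{sec:sde}. These sections work under the non-degeneracy hypothesis \eqref{eq:H}, under which $\widetilde S$ is defined in \cite{Corlay}. The appendices are complements and are not used in the proof. Appendix \ref{app:H} shows that \eqref{eq:H} is automatic unless $X$ is constant near $T$, and that the bound holds in any case on every interval where the generalized bridges are semimartingales. Appendix \ref{app:semi} treats Gaussian semimartingales.

\section{Karhunen-Lo\`eve coordinates and partial quantization}\label{sec:setting}

Let $X$ be a continuous centered Gaussian martingale on $[0,T]$ with $X_0=0$, and let $\F_s=\sigma(X_r,\ r\le s)$. The increments of $X$ after time $s$ are independent of $\F_s$. The bracket $\br X_s=\E[X_s^2]$ is deterministic and continuous, and we write $\mu=d\br X$.

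Fix a finite family $(e_i)_{i\in I}$ of orthonormal eigenfunctions of the covariance operator of $X$ on $L^2([0,T])$, with eigenvalues $\lambda_i>0$. Put $e=(e_i)_{i\in I}$, $\Lambda=\operatorname{diag}(\lambda_i)$ and $f(u)=\int_u^T e(s)\,ds$. We use the Euclidean norm on $\R^I$. By integration by parts, the vector of K-L coordinates is
\[
Y:=\int_0^T X_s\,e(s)\,ds=\int_0^T f\,dX .
\]
It is Gaussian with covariance $\Lambda$, so it has a density. The eigenvalue equation reads
\begin{equation}\label{eq:eigen}
\Lambda e(u)=\E[X_uY]=\int_0^u f\,d\mu .
\end{equation}
Hence $e$ is continuous, vanishes at $0$, and has finite total variation, which we denote by $|e|_{\mathrm{var}}$.

For $y\in\R^I$, the process $X^{I,y}:=X+(y-Y)\cdot e$ is uncorrelated with $Y$ by \eqref{eq:eigen}, hence independent of it. It is the \emph{K-L generalized bridge} with end-point $y$. The \emph{partial quantization} of $X$ associated with a quantizer $\widehat Y$ is
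\begin{equation}\label{eq:Xtilde}
\widetilde X:=X+(\widehat Y-Y)\cdot e .
\end{equation}

\section{Generalized bridges and the enlarged filtration}\label{sec:bridges}

Let $\G_s=\F_s\vee\sigma(Y)$. Stochastic calculus is carried out in the usual augmentation of $\G$, for which continuous $\G$-martingales remain martingales. Set
\[
R_s=\int_s^T f\,dX=Y-\int_0^s f\,dX,\qquad Q(s)=\cov(R_s)=\int_s^T ff^{*}\,d\mu .
\]
As in \cite{Corlay}, we assume that
\begin{equation}\tag{$\mathcal H$}\label{eq:H}
\det Q(s)>0\quad\text{for all } s<T .
\end{equation}
We fix $t<T$ and define, for $v\le t$,
\[
\beta_v=f(v)^*Q(v)^{-1}R_v,\qquad \kappa(v)=\big(f(v)^*Q(v)^{-1}f(v)\big)^{1/2},\qquad K_t=\int_0^t\kappa\,d\mu .
\]
The process $\beta$ is continuous and $\G$-adapted, and $\beta_v$ has law $\mathcal N(0,\kappa(v)^2)$. Since $Q(v)\ge Q(t)>0$, the function $\kappa$ is bounded on $[0,t]$, so $K_t<\infty$.

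\subsection{The canonical decomposition}

\begin{lemm}[Decomposition by regression]\label{lem:dec}
The process $M=X-\int_0^\cdot\beta\,d\mu$ is a continuous $\G$-martingale on $[0,t]$, with bracket $\br X$.
\end{lemm}

\begin{proof}
Let $s\le v\le t$. We have $\G_s=\F_s\vee\sigma(R_s)$, and the Gaussian vector $(X_v-X_s,R_v,R_s)$ is independent of $\F_s$. Conditioning this vector on $\G_s$ therefore amounts to linear regression on $R_s$:
\[
\E[X_v-X_s|\G_s]=\Big(\int_s^v f^*\,d\mu\Big)Q(s)^{-1}R_s,\qquad \E[R_v|\G_s]=Q(v)Q(s)^{-1}R_s .
\]
The second identity gives $\E[\beta_v|\G_s]=f(v)^*Q(s)^{-1}R_s$. Integrating it against $\mu$ and comparing with the first, we get $\E[M_v-M_s|\G_s]=0$. Finally, $M$ and $X$ have the same quadratic variation, since their difference is continuous with finite variation.
\end{proof}

\subsection{Exponential moments of stochastic integrals}

\begin{lemm}[Bounded integrands]\label{lem:exp}
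Let $a$ be $\G$-predictable with $|a|\le L$. For every $m>0$,
\[
\E\Big[\exp\Big(m\sup_{u\le t}\int_0^u a\,dX\Big)\Big]\le 2\exp\Big(m^2L^2\big(\br X_T+K_t^2\big)\Big).
\]
\end{lemm}

\begin{proof}
By Lemma \ref{lem:dec}, the supremum is at most $J_1+J_2$, where
\[
J_1=\sup_{u\le t}\int_0^u a\,dM,\qquad J_2=L\int_0^t|\beta|\,d\mu .
\]
Let $\xi$ be a standard Gaussian variable, so that $\E[\exp(x|\xi|)]\le2\exp(x^2/2)$.

The martingale $\int a\,dM$ is a time-changed Brownian motion whose clock does not exceed $L^2\br X_T$. By the reflection principle, $J_1$ is stochastically dominated by $L\br X_T^{1/2}|\xi|$. Thus $\E[\exp(2mJ_1)]\le2\exp(2m^2L^2\br X_T)$.

If $K_t=0$, then $J_2=0$. Otherwise, $J_2$ is the average of the variables $LK_t|\beta_v|/\kappa(v)$ under the probability measure $\kappa\,d\mu/K_t$ on $[0,t]$, and each of them has the law of $LK_t|\xi|$. Jensen's inequality gives $\E[\exp(2mJ_2)]\le2\exp(2m^2L^2K_t^2)$.

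The Cauchy-Schwarz inequality combines the two bounds.
\end{proof}

\section{Partially quantized stochastic differential equations}\label{sec:sde}

\subsection{The quantized equation}

Let $b,\sigma:[0,T]\times\R\to\R$ be Borel functions that are $L$-Lipschitz in the space variable, with $\sigma$ and $b(\cdot,0)$ bounded. By Lemma \ref{lem:dec} and \eqref{eq:Xtilde}, both $X$ and $\widetilde X$ are continuous $\G$-semimartingales on $[0,t]$. Hence the equations
\begin{equation}\label{eq:sde}
dS_u=b(u,S_u)\,du+\sigma(u,S_u)\,dX_u,\qquad
d\widetilde S_u=b(u,\widetilde S_u)\,du+\sigma(u,\widetilde S_u)\,d\widetilde X_u,\qquad S_0=\widetilde S_0=x,
\end{equation}
have unique solutions on $[0,t]$ \cite[Chapter IX, \S2]{RY}.

These are the processes considered in \cite{Corlay}. Indeed, the integral of a bounded predictable process is unchanged by an enlargement of the filtration under which the integrator remains a semimartingale. (This is clear for elementary integrands and extends by a monotone class argument.) So $S$ is the usual strong solution, and on each event $\{\widehat Y=\gamma\}\in\G_0$, the process $\widetilde S$ is the strong solution driven by the bridge $X^{I,\gamma}$.

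\subsection{The $L^p$ error bound}

\begin{theo}[Error of partial quantization]\label{thm:main}
Let $X$ be a continuous centered Gaussian martingale with $X_0=0$ satisfying \eqref{eq:H}, and let $t<T$. For all $p,\varepsilon\in(0,\infty)$ and every quantizer $\widehat Y$ of $Y$, the solutions of \eqref{eq:sde} satisfy
\begin{equation}\label{eq:main}
\Big\|\sup_{u\le t}|S_u-\widetilde S_u|\Big\|_p\le C\,\|Y-\widehat Y\|_{p+\varepsilon},
\end{equation}
with a constant that does not depend on $\widehat Y$. One can take
\[
C=2^{1/m}\exp\Big(c+mL^2\big(\br X_T+K_t^2\big)\Big),\qquad m=\frac{p(p+\varepsilon)}{\varepsilon},\qquad
c=LT+\|\sigma\|_\infty|e|_{\mathrm{var}}+\tfrac12L^2\br X_T .
\]
\end{theo}

\begin{proof}
The variable $\delta=|Y-\widehat Y|$ is $\G_0$-measurable, and it is a.s.\ positive because $Y$ has a density. Put $\Delta=(\widetilde S-S)/\delta$ and $\theta=(\widehat Y-Y)/\delta$, so that $\Delta_0=0$ and $|\theta|=1$. By \eqref{eq:Xtilde} and \eqref{eq:sde},
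\[
d\Delta_u=\bar\sigma_u\,dX_u+\bar b_u\,du+\sigma(u,\widetilde S_u)\,\theta\cdot de(u),
\]
where $\bar\sigma_u=\big(\sigma(u,\widetilde S_u)-\sigma(u,S_u)\big)/\delta$ and $\bar b_u=\big(b(u,\widetilde S_u)-b(u,S_u)\big)/\delta$. Both $|\bar\sigma_u|$ and $|\bar b_u|$ are at most $L|\Delta_u|$.

The function $\ell(z)=\frac12\log(1+z^2)$ satisfies
\[
|\ell'(z)|\le1,\qquad |z\ell'(z)|\le1,\qquad |z^2\ell''(z)|\le1,\qquad |z|\le\exp\ell(z).
\]
In particular, the predictable process $a=\ell'(\Delta)\bar\sigma$ is bounded by $L$. For $u\le t$, It\^o's formula gives
\begin{align*}
\ell(\Delta_u)&=\int_0^u a\,dX+\int_0^u\ell'(\Delta_v)\bar b_v\,dv+\int_0^u\ell'(\Delta_v)\sigma(v,\widetilde S_v)\,\theta\cdot de(v)+\frac12\int_0^u\ell''(\Delta)\bar\sigma^2\,d\mu\\
&\le\int_0^u a\,dX+LT+\|\sigma\|_\infty|e|_{\mathrm{var}}+\tfrac12L^2\br X_T .
\end{align*}
Taking exponentials, we obtain the pathwise bound
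\begin{equation}\label{eq:path}
\sup_{u\le t}|S_u-\widetilde S_u|\le U\,|Y-\widehat Y|,\qquad U:=\exp\Big(c+\sup_{u\le t}\int_0^u a\,dX\Big).
\end{equation}
By Lemma \ref{lem:exp}, $\|U\|_m\le C$. Since $\frac1p=\frac1m+\frac1{p+\varepsilon}$, H\"older's inequality, which in this form holds for all positive exponents, yields \eqref{eq:main}.
\end{proof}

\begin{remark}[Recovering Corlay's inequality]
The exponential factor in \eqref{eq:corlay} is at least $1$ wherever it is defined. So \eqref{eq:main} implies \eqref{eq:corlay}, whatever the constants $A,B>0$. For $p>1$, the choice $B=3\,(2\|Y\|_{p+\varepsilon})^{2q}$ keeps the argument of $\mathcal W_{-1}$ in its real domain for all stationary quantizers, since these satisfy $\eta\le2\|Y\|_{p+\varepsilon}$.
\end{remark}

\subsection{Rate of convergence and a.s.\ convergence}

The factor in \eqref{eq:corlay} tends to infinity as $\eta\to0$. Without it, the exact rate stated in \cite[Corollary 3.9]{Corlay} follows at once. Almost sure convergence then follows by the summation argument of \cite[Theorem 3.10]{Corlay}.

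\begin{coro}[Rate-optimal quantizers]
In the setting of Theorem \ref{thm:main}, let $(\widehat Y^n)_{n\ge1}$ be quantizers such that $\|Y-\widehat Y^n\|_r=O(n^{-1/|I|})$ for some $r>0$, and let $\widetilde S^n$ be the corresponding solutions. For every $p\in(0,r)$,
\[
\Big\|\sup_{u\le t}|S_u-\widetilde S^n_u|\Big\|_p=O\big(n^{-1/|I|}\big).
\]
If $r>|I|$, then a.s.\ $\widetilde S^n$ converges to $S$ uniformly on $[0,t]$.
\end{coro}

\begin{proof}
Apply \eqref{eq:main} with $\varepsilon=r-p$. If $r>|I|$, choose $p\in(|I|,r)$. The series $\sum_n\sup_{u\le t}|S_u-\widetilde S^n_u|^p$ then has finite expectation, so its terms tend to $0$ a.s.
\end{proof}

\appendix

\section{The hypothesis $(\mathcal H)$ and the terminal time}\label{app:H}

We keep the setting of Section \ref{sec:setting} but no longer assume \eqref{eq:H}. Let $T_0$ be the first time at which $\br X$ reaches the value $\br X_T$. The process $X$ is constant on $[T_0,T]$.

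\begin{prop}[Invertibility of $Q$]\label{prop:H}
The matrix $Q(s)$ is invertible if and only if $s<T_0$. In particular, \eqref{eq:H} holds if and only if $T_0=T$.
\end{prop}

\begin{proof}
Clearly $Q(s)=0$ for $s\ge T_0$. Let $s<T_0$, and let $\Sigma$ be the support of the restriction of $\mu$ to $[s,T]$. This set is nonempty, and it has no isolated point because $\mu$ has no atom.

Take $w\in\ker Q(s)$. The $C^1$ function $w\cdot f$ vanishes on $\Sigma$, and therefore so does its derivative $-w\cdot e$. By \eqref{eq:eigen}, $w\cdot e$ is constant on each component of $[s,T]\setminus\Sigma$, so it vanishes on all of $[s,T]$. By \eqref{eq:eigen} again, $(\Lambda^{-1}w)\cdot f=0$ $\mu$-a.e.\ on $[s,T]$, which means that $\Lambda^{-1}w\in\ker Q(s)$.

If the kernel were nontrivial, it would thus contain a unit vector $w$ with $\Lambda w=\lambda w$ for some $\lambda>0$. The function $h=w\cdot e$ would satisfy $h(T)=0$, and \eqref{eq:eigen} would give
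\[
\lambda|h(u)|=\Big|\int_u^T w\cdot f\,d\mu\Big|\le\br X_T\int_u^T|h(v)|\,dv,\qquad 0\le u\le T .
\]
Gronwall's lemma would force $h\equiv0$, whereas $h$ has norm $1$ in $L^2([0,T])$.
\end{proof}

Thus $\beta_v$ and $\kappa(v)$ are defined for $v<T_0$. We set them equal to $0$ for $v\ge T_0$, so that $K_t\in[0,\infty]$ is defined for all $t\le T$.

\begin{prop}[Range of validity]
Let $t\in[0,T]$. Then $X$ is a $\G$-semimartingale on $[0,t]$ if and only if $K_t<\infty$. In that case, \eqref{eq:main} and \eqref{eq:path} hold with the same constants.
\end{prop}

\begin{proof}
For $t<T_0$, we have $K_t<\infty$, and Sections \ref{sec:bridges} and \ref{sec:sde} apply because they only use the invertibility of $Q(t)$. Now let $t\ge T_0$, and put $Z=\int_0^{T_0}|\beta|\,d\mu$.

If $K_t<\infty$, then $\E[Z]<\infty$. The martingale $M$ on $[0,T_0)$ therefore converges a.s.\ and in $L^1$ at $T_0$, and is constant afterwards. So the conclusion of Lemma \ref{lem:dec} holds on $[0,t]$, and the proofs of Lemma \ref{lem:exp} and Theorem \ref{thm:main} are unchanged.

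For the converse, we use the argument of Jeulin's lemma \cite{Jeulin}. If $X$ is a $\G$-semimartingale on $[0,t]$, its finite-variation part equals $\int\beta\,d\mu$ on $[0,T_0)$ by uniqueness, so $Z<\infty$ a.s. Choose $n$ with $\PP[Z\le n]\ge\frac12$, and $\alpha>0$ with $\PP[|\xi|\ge\alpha]=\frac34$ for a standard Gaussian $\xi$. Then $\E[\mathbf 1_{Z\le n}|\beta_v|]\ge\alpha\kappa(v)/4$ for every $v$. Integrating against $\mu$ gives $\alpha K_t/4\le n$.
\end{proof}

The filtration $\G$ is that of the bridge $X^{I,0}$, enlarged by the independent variable $Y$. So if this bridge is a semimartingale on $[0,t]$, then $X=X^{I,0}+Y\cdot e$ is a $\G$-semimartingale on $[0,t]$. The error bound thus holds whenever the bridges are semimartingales, which is what the definition of $\widetilde S$ by an It\^o equation presupposes.

\begin{example}[Brownian motion up to time $T$]
For Brownian motion, the $f_i$ are linearly independent cosines. The function $\kappa$ does not depend on the choice of a basis of their span. By analyticity, there is a basis $(g_j)$ such that $g_j(T-r)\sim r^{k_j}$ as $r\to0$, with distinct integers $k_j\ge0$. In the rescaled basis $(r^{-k_j}g_j)$, the vector $f(T-r)$ tends to $(1,\dots,1)$, and $Q(T-r)/r$ tends to the invertible Gram matrix of the monomials $z^{k_j}$ on $[0,1]$. Hence $\kappa(T-r)=O(r^{-1/2})$ and $K_T<\infty$, so that \eqref{eq:main} holds with $t=T$.
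\end{example}

\section{Gaussian semimartingales}\label{app:semi}

The extension to semimartingales is indicated in \cite{Corlay} when the finite-variation part is absolutely continuous with respect to a deterministic measure. This restriction can be dropped by using two classical theorems.
\begin{itemize}
\item (Stricker \cite{Stricker}; see also \cite{BR}.) If $X=N+V$ is the canonical decomposition of a continuous centered Gaussian semimartingale in its own filtration, with $X_0=0$, then $(X,N,V)$ is centered and jointly Gaussian, and the martingale $N$ has independent increments.
\item (Fernique \cite{Fernique}.) If the supremum of the absolute values of a countable centered Gaussian family is a.s.\ finite, it has exponential moments of all orders.
\end{itemize}
For such an $X$, define $e$, $Y$, $\widetilde X$ and $\G$ as before, and put $R_s=Y-\E[Y|\F_s]$ and $Q(s)=\cov(R_s)$.

\begin{prop}[Extension to semimartingales]
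Let $X$ be a continuous centered Gaussian semimartingale with $X_0=0$ satisfying \eqref{eq:H}, and let $t<T$. Then $X$ and $\widetilde X$ are $\G$-semimartingales on $[0,t]$, and \eqref{eq:main} holds with a constant independent of $\widehat Y$.
\end{prop}

\begin{proof}
The bracket $\br X=\br N$ is deterministic. By Fernique's theorem, the total variation $|V|_{\mathrm{var}}$ has all exponential moments. The function $g(s)=\E[N_sY]$ is continuous. It has finite variation because, for any subdivision and any signs,
\[
\sum_k\pm\big(g_i(s_{k+1})-g_i(s_k)\big)=\E\Big[Y_i\sum_k\pm(N_{s_{k+1}}-N_{s_k})\Big]\le\|Y_i\|_2\|N_T\|_2 .
\]
Hence $\Lambda e=g+\E[V_\cdot\,Y]$ is also continuous with finite variation. Write $dg=\varphi\,d\nu$, where $\nu$ is a finite measure without atoms and $|\varphi|=1$.

For $s\le v\le t$, the vector $(N_v-N_s,R_v,R_s)$ is jointly Gaussian with $X$ and uncorrelated with $(X_r)_{r\le s}$, so it is independent of $\F_s$. Moreover, $\E[(N_v-N_s)R_s]=\int_s^v\varphi\,d\nu$ and $\E[R_vR_s^*]=Q(v)$. The proof of Lemma \ref{lem:dec} then shows that $N-\int\beta\,d\nu$ is a $\G$-martingale on $[0,t]$, where now $\beta_v=\varphi(v)^*Q(v)^{-1}R_v$. In this integral we use the right-continuous regularization of $R$, which changes $R_v$ for at most countably many $v$.

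The variables $\beta_v$ are centered Gaussian, with bounded variance on $[0,t]$. So the proof of Lemma \ref{lem:exp} applies, with $\nu$ in place of $\mu$ in $J_2$ and with a third term $L|V|_{\mathrm{var}}$. By H\"older's inequality, it gives exponential moment bounds that are uniform over $|a|\le L$. The proof of Theorem \ref{thm:main} is then unchanged.
\end{proof}

\end{document}
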